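# Generalized Bloch equations at the localization transition of a strongly driven tunneling system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Combining a high-frequency normal form with an exact identity for Gaussian baths, we derive Bloch equations for a driven two-level tunneling system in a super-Ohmic heat bath. They hold at and around the point of dynamical localization, for any strength of the coupling to the bath. Their solution is proved to approximate the exact population uniformly in time. The relaxation rate does not vanish with the square of the Bessel function $J_0$. It has a positive minimum, caused by multiphonon processes of third order in the tunneling amplitude. The longest lifetime attainable near the localization point grows as the eighth power of the driving frequency, and we determine the prefactor.

## I. Introduction

A two-level system (TLS) coupled to phonons and to a periodic field is the standard model for the control of tunneling in a solid. Its best-known feature is the coherent destruction of tunneling, or dynamical localization [1,2]. A fast field of amplitude $2\Omega$ and frequency $\omega$ replaces the tunneling frequency $\Delta_0$ by $\Delta_0J_0(A)$, where $A=2\Omega/\omega$. At a root of $J_0$ the particle stays in the well in which it was prepared. The question is how long it stays there when phonons are present.

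Neu and Rau [3] approached this question with generalized Bloch equations. In the Born approximation, at high temperature and high frequency, they found that the relaxation rates are multiplied by $J_0^2(A)$. They stressed that their result is confined to intermediate times and fails at the root itself, where the numerical work of Makarov and Makri [4] shows eventual delocalization.

Other analytical treatments are perturbative in one of two ways. The noninteracting-blip approximation (NIBA) [5,6] keeps the second order in $\Delta_0$. At the root it leaves only photon sidebands, whose rate falls faster than any power of $1/\omega$. Bloch–Redfield and Floquet–Markov theories [7–9] keep the second order in the coupling, and hence only one-phonon processes. For the isolated TLS, Barata and Wreszinski and later Frasca [10] found a correction of order $\Delta_0^3/\omega^2$ to the tunneling frequency. This correction only shifts the localization point.

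Here we determine what remains after the amplitude has been tuned as well as possible. We make no expansion in the coupling. The bias $\Delta$ and temperature $T$ are arbitrary, except that we exclude $\Delta=T=0$. For all amplitudes near the first root $A_0\approx2.405$ we obtain Bloch equations with an error bound valid for all times. They give the maximal lifetime

$$\tau_{\max}=\frac{32\,\omega^8}{\pi\,\mathcal B^2\Delta_0^6\,\mathcal V}\,\bigl[1+O(1/\omega)\bigr].\tag{1.1}$$

Here $\mathcal B\approx0.150$ is a sum of Bessel functions, and $\mathcal V>0$ is an explicit multiphonon integral that does not depend on the driving. The rate $1/\tau_{\max}$ is of sixth order in $\Delta_0$ and at least of fourth order in the coupling. It therefore lies beyond both kinds of approximation.

Section II sets up the polaron formalism and proves the two estimates we need. Section III derives the Bloch equations, and Sec. IV compares them with known results at weak coupling. In Sec. V we solve them and prove (1.1). Section VI contains a summary and comments on related work.

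## II. Polaron formalism

We use the model and conventions of Ref. [3], with $\hbar=k_B=1$ and $\beta=1/T$:

$$H(t)=-\tfrac12\Delta_0\sigma_x+\tfrac12(\Delta+2\Omega\cos\omega t)\sigma_z+\sigma_ze+H_B .\tag{2.1}$$

Here $H_B=\sum_k\nu_kb_k^\dagger b_k$ and $e=\sum_kc_k(b_k+b_k^\dagger)$. The spectral density is $2\sum_kc_k^2\delta(\nu-\nu_k)=U\nu^3e^{-\nu/\omega_c}$. At $t=0$ the particle is in the left well $|L\rangle$, and the bath is in equilibrium with it. We study $p_z(t)=\langle\sigma_z\rangle_t$.

The parameters $\Delta_0,U,\omega_c>0$, $\Delta$ and $T$ are fixed, with $T>0$ if $\Delta=0$. We take $\omega$ large and $|A-A_0|\le d$, with $d$ small but independent of $\omega$. The constants $C,c>0$, and those implied by $O(\cdot)$, may depend on the fixed parameters but never on $t$, $\omega$ or $A$.

In the frame rotating with the field, the Hamiltonian is $H_0+V(\omega t)$, where

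$$H_0=H_B+\tfrac12x\sigma_z,\qquad x=\Delta+2e,\qquad V(\theta)=-\tfrac12\Delta_0\bigl(e^{iA\sin\theta}\sigma_++{\rm h.c.}\bigr).\tag{2.2}$$

A dot on a bath operator means $i[H_B,\cdot]$. Let $\phi=i\sum_k(2c_k/\nu_k)(b_k-b_k^\dagger)$, so that $\dot\phi=2e$. The polaron transformation $P_\kappa=e^{i\kappa\sigma_z\phi/2}$ maps $H_B+\frac12\kappa x\sigma_z$ to $H_B+\frac12\kappa\Delta\sigma_z$, up to a constant. It also maps

$$\sigma_\pm\to e^{\pm i\kappa\phi}\sigma_\pm,\qquad x\to\Delta+\dot\phi-4\kappa E_r\sigma_z,\qquad\dot x\to\ddot\phi,\tag{2.3}$$

with $E_r=\sum_kc_k^2/\nu_k$. For $\kappa=1$ the initial state becomes $|L\rangle\langle L|\otimes\rho_B$, with $\rho_B$ the free thermal state. In the interaction picture of $H_B$ the Hamiltonian is then bounded:

$$H_{\rm pol}(t)=\tfrac12\Delta\sigma_z-\tfrac12\Delta_0\bigl(e^{iA\sin\omega t+i\phi(t)}\sigma_++{\rm h.c.}\bigr).\tag{2.4}$$

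None of these transformations changes $\sigma_z$. We purify the bath, so that the total state is a vector $\psi_{\rm pol}(t)$.

Brackets without a subscript denote averages in $\rho_B$. The bath is characterized by

$$G(t)=\langle\phi(t)\phi(0)\rangle=\int_{-\infty}^\infty\!d\nu\,\mu(\nu)e^{-i\nu t},\qquad\mu(\nu)=\frac{2U\nu\,e^{-|\nu|/\omega_c}}{1-e^{-\beta\nu}} .\tag{2.5}$$

For every $l\ge0$ the second derivative of $\nu^l\mu$ is a finite measure, also at $T=0$. Hence $G$ and each of its derivatives is $O(g(t))$, where $g(t)=(1+|t|)^{-2}$.

### A. An exact identity

By a *field* we mean a real linear combination $\Phi$ of $\phi$ and finitely many of its derivatives. We write $W=e^{i\Phi}$ and $\delta W=W-\langle W\rangle$. Consider any Hamiltonian

$$H(s)=H_S(s)+\sum_aM_a(s)\,\delta W_a(s),\qquad v(s):=\sum_a\|M_a(s)\|\le C.\tag{2.6}$$

The sum is finite, $H_S$ and $M_a$ are $2\times2$ matrices, and the fields $\Phi_a$ have bounded coefficients. Let $\rho(s)$ be the state evolved from $|L\rangle\langle L|\otimes\rho_B$.

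Fix $t$ and $W=e^{i\Phi(t)}$, and expand ${\rm tr}_B[W\rho(t)]$ in a Dyson series. Each bath average has the form

$$\langle W_1\cdots W_n\rangle=\prod_i\langle W_i\rangle\prod_{i<l}e^{-\langle\Phi_i\Phi_l\rangle}.$$

The insertion of $W$ thus contributes $\langle W\rangle$ and one scalar factor at each vertex. Resumming the series gives

$${\rm tr}_B[W\rho(t)]=\langle W\rangle\,{\rm tr}_B\,\rho^W(t),\tag{2.7}$$

where $\rho^W(0)=\rho(0)$ and

$$\partial_s\rho^W=-i[H,\rho^W]-i\sum_a\bigl(k_a^+M_aW_a\rho^W-k_a^-\rho^WM_aW_a\bigr).\tag{2.8}$$

The coefficients are $k_a^+=e^{-\langle\Phi(t)\Phi_a(s)\rangle}-1$ and $k_a^-=e^{-\langle\Phi_a(s)\Phi(t)\rangle}-1$. Both are $O(g(t-s))$. Gronwall's inequality in the trace norm therefore gives, for $s\le t$,

$$\|\rho^W(s)-\rho(s)\|_1\le C\eta(t),\qquad\eta(t)=\int_0^t\!ds\,v(s)g(t-s)\le C.\tag{2.9}$$

Our first estimate follows by replacing $\Phi$ with $\lambda\Phi$. The right side of (2.7) is entire in $\lambda$ and is bounded for complex $|\lambda|\le1$, uniformly in $t$. All moments of $\Phi(t)$ in the state $\rho(t)$ are thus bounded uniformly in time. By the commutation relations and polarization, every polynomial in fields is a linear combination of powers of fields. For any fixed polynomial $\Pi(t)$ in the fields at time $t$, we obtain

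$$\|\Pi(t)\psi_{\rm pol}(t)\|\le C.\tag{2.10}$$

Factors $e^{i\Phi(t)}$ may be inserted anywhere in $\Pi$, since commuting through them shifts the fields by constants.

### B. Master equation with a bounded remainder

Now suppose that for $s\ge t_0$ the matrices $H_S$ and $M_a$ are constant and $v\le\hat\epsilon\ll1$. Before $t_0$ we assume only (2.6). Put $q(t)=1/(1+t-t_0)$, so that $\eta(t)\le C(\hat\epsilon+q(t))$ for $t\geq t_0$. The reduced state obeys exactly

$$\dot\rho_S=-i[H_S,\rho_S]-i\sum_a\bigl[M_a,{\rm tr}_B(\delta W_a\rho)\bigr].$$

Let $\mathcal U(t,s)$ denote the evolution of states under $H$. Equations (2.7) and (2.8) give

$${\rm tr}_B[\delta W\rho(t)]=-i\langle W\rangle\sum_a\int_0^t\!ds\;{\rm tr}_B\,\mathcal U(t,s)\bigl[k_a^+M_aW_a\rho^W-k_a^-\rho^WM_aW_a\bigr](s).$$

We simplify this expression in six steps.

1. Drop the range $s<t_0$. The error is $O(q)$.
2. Replace $\rho^W$ by $\rho$. By (2.9) the error is $O(\hat\epsilon\,\eta(t))$.
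3. Replace $\mathcal U$ by the evolution under $H_S$. The error is at most $C\hat\epsilon\int_0^\infty d\tau\,g(\tau)\min(1,\hat\epsilon\tau)=O(\hat\epsilon^2\ln\hat\epsilon^{-1})$.
4. Replace ${\rm tr}_B[W_a\rho(s)]$ by $\langle W_a\rangle\rho_S(s)$. By (2.7) and (2.9) the error is at most $C\hat\epsilon\int_{t_0}^tds\,g(t-s)\eta(s)=O(\hat\epsilon^2+\hat\epsilon q)$.
5. Express $\rho_S(s)$ through $\rho_S(t)$, using the evolution under $H_S$. The error is as in step 3.
6. Extend the integral over $\tau=t-s$ to infinity. The error is $O(\hat\epsilon q)$.

The products $\langle W\rangle\langle W_a\rangle k_a^\pm$ are the connected correlations of $W$ and $W_a$ in the two orders. With $\delta V=\sum_aM_a\delta W_a$ we obtain our second estimate:

$$\dot\rho_S=-i[H_S,\rho_S]-\int_0^\infty\!d\tau\,{\rm tr}_B\bigl[\delta V(0),[e^{-iH_S\tau}\delta V(-\tau)e^{iH_S\tau},\rho_S\otimes\rho_B]\bigr]+r,\tag{2.11}$$

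$$\|r(t)\|\le C\bigl(\hat\epsilon^3\ln\hat\epsilon^{-1}+\hat\epsilon\,q(t)\bigr).$$

The idea of bounding such a remainder through Gaussian statistics and the exact propagator is due to Nathan and Rudner [11], who treated linear coupling.

## III. Driven dynamics at high frequency

The estimate (2.11) cannot be applied directly to (2.4), because $\Delta_0$ is not small. We first remove the driving by the van Vleck expansion [12]. As in Ref. [13], we transform the TLS and the bath together.

### A. Normal form

We work with $2\times2$ matrices whose entries are noncommutative polynomials in $x,\dot x,\ddot x,\dots$. These generators are given the weights $1,2,3,\dots$. The map $\mathcal L=[H_0,\cdot]$ raises the weight by one.

There is a unique formal series $S(\theta)$ in $1/\omega$, anti-Hermitian and of zero mean in $\theta$, such that

$$e^S(H_0+V-i\partial_t)e^{-S}=H_{\rm vV}-i\partial_t$$

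with $H_{\rm vV}$ independent of $\theta$. Each order is found by one integration over $\theta$, and all coefficients are smooth in $A$. The leading term of $H_{\rm vV}$ is $H_0-\frac12\Delta_0J_0(A)\sigma_x$. Three rules restrict the corrections.

- A correction proportional to $\Delta_0^n\omega^{-k}$ has $n\ge2$ and weight $k+1-n$. It is diagonal for even $n$ and off-diagonal for odd $n$.
- Since $V(\pi-\theta)=V(\theta)$, uniqueness makes $H_{\rm vV}$ even in $\omega$.
- Conjugation by $\sigma_x$, combined with the formal substitution $x\to-x$, preserves $H_0$ and shifts $\theta$ by $\pi$. This parity therefore preserves $H_{\rm vV}$.

At order $\omega^{-2}$ the rules allow only $x\sigma_z$ and $\sigma_x$. At order $\omega^{-4}$ they allow these two, together with

$$x^2\sigma_x,\quad\dot x\sigma_y,\quad x^3\sigma_z,\quad\ddot x\sigma_z,\quad\{x,\dot x\},\quad i[x,\dot x].$$

The last operator is a number and may be dropped. Moreover,

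$$\mathcal L(x\sigma_y)=-i(x^2\sigma_x+\dot x\sigma_y),\quad\mathcal L(\dot x\sigma_z)=-i\ddot x\sigma_z+\tfrac12[x,\dot x],\quad\mathcal L(x^2)=-i\{x,\dot x\}.\tag{3.1}$$

We conjugate once more, by $e^{Z/\omega^4}$, where $Z$ is a real combination of $ix\sigma_y$, $i\dot x\sigma_z$ and $ix^2$. By (3.1), $Z$ can be chosen to eliminate $x^2\sigma_x$, $\ddot x\sigma_z$ and $\{x,\dot x\}$ from the order $\omega^{-4}$ at $A=A_0$. Truncating after order $\omega^{-10}$ leaves the parity-invariant operator

$$H_{\rm eff}=H_B+\tfrac12\kappa\,x\sigma_z-\tfrac12j_0\sigma_x-\tfrac12\chi\,\dot x\sigma_y+\zeta\,x^3\sigma_z+R.\tag{3.2}$$

Here $\kappa=1+O(\omega^{-2})$ and $j_0=\Delta_0J_0(A)+O(\omega^{-2})$. The coefficients $\chi$ and $\zeta$ are proportional to $\omega^{-4}$ and are evaluated at $A_0$.

We define the small parameters

$$\epsilon=|j_0|+\omega^{-4},\qquad\delta=\epsilon\ln\epsilon^{-1}+\omega^{-1}.\tag{3.3}$$

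The remainder $R$ is a polynomial with coefficients $O(\omega^{-4}|A-A_0|+\omega^{-6})$. As $J_0'(A_0)\ne0$, these are $O(\epsilon\omega^{-2})$.

Let $K(\theta)$ be the series $e^{Z/\omega^4}e^S$, truncated at the same order. By construction,

$$K(H_0+V-i\partial_t)-(H_{\rm eff}-i\partial_t)K\tag{3.4}$$

is a polynomial with coefficients $O(\omega^{-10})$. Only this finite identity will be used, so no convergence of the series is needed.

### B. The coefficients $\chi$ and $\zeta$

Set $A=A_0$, so that $V$ has zero mean, and expand $S=S_1+S_2+\dots$ in powers of $\Delta_0$. Let $\mathcal D=\mathcal L-i\partial_t$, and denote the mean over $\theta$ by a bar. The first three orders give $\mathcal DS_1=V$ and

$$H^{(2)}=\tfrac12\overline{[S_1,V]},\qquad H^{(3)}=\tfrac13\overline{[S_1,[S_1,V]]}+\tfrac12\overline{[S_2,\mathcal DS_1]-[S_1,\mathcal DS_2]}.$$

The last term equals $\frac12\mathcal L\,\overline{[S_2,S_1]}$. It lies in the range of $\mathcal L$ and does not affect $\chi$.

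Put $u=e^{iA_0\sin\theta}$ and $u_l=\sum_{n\ne0}J_ne^{in\theta}/n^l$, with $J_n=J_n(A_0)$. Since $\mathcal L\sigma_+=x\sigma_+$ and $\mathcal L^2\sigma_+=(x^2-i\dot x)\sigma_+$, we have

$$S_1=-\tfrac12\Delta_0(X\sigma_+-X^\dagger\sigma_-),\qquad X=\frac{u_1}{\omega}-\frac{u_2x}{\omega^2}+\frac{u_3(x^2-i\dot x)}{\omega^3}-\frac{u_4(x^3+\cdots)}{\omega^4}+\cdots .$$

Then $[S_1,V]=\frac14\Delta_0^2(u^*X+uX^\dagger)\sigma_z$, which gives

$$\zeta=-\frac{\Delta_0^2}{4\omega^4}\sum_{n\neq0}\frac{J_n^2}{n^4}.\tag{3.5}$$

The $\sigma_+$ entry of $\frac13[S_1,[S_1,V]]$ is $\frac1{24}\Delta_0^3(2u^*X^2+u\{X,X^\dagger\})$. Modulo the range of $\mathcal L$ we may identify $x^2$ with $i\dot x$ in this entry. Its part of order $\omega^{-4}$ then yields

$$\frac\chi2=\frac{\Delta_0^3}{24\omega^4}\;\overline{2u^*u_2^2+2uu_2u_2^*+4uu_1u_3^*}.$$

Write $m=n+k$. Because $J_0=0$, the mean is a sum over nonzero $n,k,m$ of

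$$J_nJ_kJ_m\Bigl(\frac2{n^2k^2}+\frac2{k^2m^2}+\frac4{km^3}\Bigr).$$

Symmetrization in $n$ and $k$ turns the parenthesis into $3/(n^2k^2)$. Hence

$$\chi=\frac{\mathcal B\Delta_0^3}{4\omega^4},\qquad\mathcal B=\sum_{n,k\ne0}\frac{J_nJ_kJ_{n+k}}{n^2k^2}.\tag{3.6}$$

It is essential that $\mathcal B\neq0$. Sorting the terms by the signs of $n$ and $k$, and using $J_{-n}=(-1)^nJ_n$, gives

$$\mathcal B=2\sum_{n,k\ge1}\frac{J_nJ_kJ_{n+k}}{n^2k^2}\left[1+\frac{(-1)^kn^2+(-1)^nk^2}{(n+k)^2}\right].$$

Every bracket is positive. So is every $J_n(A_0)$ with $n\ge1$, because the first positive zero of $J_n$ increases with $n$. Thus $\mathcal B>0$. The terms with $n+k=2,3,4$ contribute $0.1164$, $0.0297$ and $0.0034$, and $\mathcal B\approx0.150$.

### C. Reduction to a small bounded coupling

Let $\psi(t)$ be the exact state in the rotating frame, and put $\xi(t)=e^{iH_Bt}P_\kappa K(\omega t)\psi(t)$. Equations (2.10) and (3.4) imply, up to an overall phase and uniformly in $t$,

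$$\|\xi-\psi_{\rm pol}\|=O(\omega^{-1}),\qquad\bigl\|i\dot\xi-(\tfrac12\kappa\Delta\sigma_z+V_{\rm eff}(t))\xi\bigr\|=O(\omega^{-10}).\tag{3.7}$$

Here $V_{\rm eff}$ is the image under (2.3) of the last four terms of (3.2). Apart from the image of $R$, it reads

$$V_{\rm eff}=V_+\sigma_++V_+^\dagger\sigma_-+V_z\sigma_z+V_1,\qquad V_+=-\tfrac12e^{i\kappa\phi}(j_0-i\chi\ddot\phi).\tag{3.8}$$

The operators $V_z$ and $V_1$ are polynomials in $\dot\phi$ proportional to $\zeta$. For $\Delta=0$, $V_z=\zeta(\dot\phi^3+{\rm const}\cdot\dot\phi)$.

To reach the form (2.6), write each term of $V_{\rm eff}$ as a matrix times $e^{il\kappa\phi}\Phi^m$, with $l\in\{0,\pm1\}$ and $m\le m_0$. Replace $\Phi^m=(-i\partial_\lambda)^me^{i\lambda\Phi}|_{\lambda=0}$ by a finite-difference formula of order $40m_0$, with step $\omega^{-1/(2m_0)}$. Let $\tilde V$ be the Hermitian part of the result. It has two properties.

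- The replacement enlarges the coefficients of terms with $m\geq1$ by at most $C\omega^{1/2}$. Thus $\tilde V$ has the form (2.6), with $v\le\hat\epsilon=C(\epsilon+\omega^{-7/2})$.
- By Taylor's theorem, the error in $\Phi^m$ is bounded by $C\omega^{-20}|\Phi|^{m+40m_0}$. By (2.10), $\|(\tilde V-V_{\rm eff})\xi\|=O(\omega^{-20})$.

Now fix a final time $t$, and set $t_0=\max(0,t-\omega^9)$. Define an auxiliary state that evolves with $H_{\rm pol}$ until $t_0$ and with $\frac12\kappa\Delta\sigma_z+\tilde V$ afterwards. By (3.7) and Duhamel's formula, it differs from $\psi_{\rm pol}(t)$ by $O(\omega^{-1})$. Its reduced state obeys (2.11) for $s\ge t_0$.

We simplify the generator in (2.11) twice. First, we replace $H_S$ inside the integral by $\frac12\kappa\Delta\sigma_z$, at the cost $O(\hat\epsilon^3\ln\hat\epsilon^{-1})$. Second, we replace $\tilde V$ by $V_{\rm eff}$. Their means differ by $O(\omega^{-20})$. Their connected correlations differ by $O(\min\{\omega^{-20},g(\tau)\})$, which integrates to $O(\omega^{-10})$.

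Since $\epsilon\ge\omega^{-4}$, both errors are $O(\epsilon^2\delta)$. The auxiliary state therefore obeys the second-order equation for $V_{\rm eff}$, with $H_S=\frac12\kappa\Delta\sigma_z+\langle V_{\rm eff}\rangle$ and

$$\|r(s)\|\le C\bigl(\epsilon^2\delta+\hat\epsilon\,q(s)\bigr).\tag{3.9}$$

The dissipative term is $O(\epsilon^2)$. In its rates we may omit $R$ and set $\kappa=1$. This changes them by $O(\epsilon^2\omega^{-2}\ln\omega)$, which is again covered by (3.9).

### D. Bloch equations

For $\kappa=1$ we have $V_+=-\frac12(j_0-\chi\partial_\lambda)e^{i(\phi+\lambda\ddot\phi)}|_{\lambda=0}$. The required Gaussian average is

$$\bigl\langle e^{i(\phi+\lambda\ddot\phi)(t)}e^{-i(\phi+\lambda'\ddot\phi)(0)}\bigr\rangle=\exp\!\int\!d\nu\,\mu\,\Bigl[f_\lambda f_{\lambda'}e^{-i\nu t}-\tfrac12f_\lambda^2-\tfrac12f_{\lambda'}^2\Bigr],$$

where $f_\lambda=1-\lambda\nu^2$. Expand in the number $k$ of exchanged phonons and differentiate. With

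$$w=e^{-G(0)/2},\qquad j=j_0-\chi\int\!d\nu\,\mu\nu^2,\qquad Q=\sum_{i=1}^k\nu_i^2,$$

one finds $\langle V_+\rangle=-\frac12wj$ and

$$\langle\delta V_+(t)\,\delta V_+^\dagger(0)\rangle=\frac{w^2}4\sum_{k\ge1}\frac1{k!}\int\prod_{i=1}^kd\nu_i\,\mu(\nu_i)\;e^{-it\sum_i\nu_i}\,(j+\chi Q)^2.\tag{3.10}$$

The opposite order of $V_+$ and $V_+^\dagger$ gives the same function. The sum of the two transition rates is therefore

$$\Gamma=\frac\pi2\bigl(j^2R_0+2j\chi R_1+\chi^2R_2\bigr),\tag{3.11}$$

$$R_l=w^2\sum_{k\ge1}\frac1{k!}\int\prod_{i=1}^kd\nu_i\,\mu(\nu_i)\;Q^l\sum_\pm\delta\Bigl(\Delta\pm\sum_i\nu_i\Bigr).\tag{3.12}$$

Since $\mu(-\nu)=e^{-\beta\nu}\mu(\nu)$, the two rates balance at $p_{\rm eq}=-\tanh(\beta\Delta/2)$.

The two-phonon term of (3.12) has positive weight, and $Q$ is not constant on its energy shell. Hence (3.11) is a positive definite quadratic form in $(j,\chi)$, and so is its part $\Gamma_{\rm even}$ with even $k$. As $\mathcal B\ne0$,

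$$c\epsilon^2\le\Gamma_{\rm even}\le\Gamma\le C\epsilon^2.\tag{3.13}$$

**Biased case.** Pass to the eigenbasis of $H_S$. This is a rotation by $O(\epsilon)$ and changes the dissipative term by $O(\epsilon^3)$. The population difference $z$ and the coherence $\varrho$ obey

$$\dot z=-\Gamma(z-p_{\rm eq})+{\rm Re}(\gamma\varrho)+O(r),\qquad\dot\varrho=-iE\varrho+O(\epsilon^2)+O(r).$$

Here $|\gamma|\le C\epsilon^2$, $|E|\ge|\Delta|/2$, and $O(r)$ denotes a term bounded as in (3.9). The variable $z+{\rm Re}(\gamma\varrho/iE)$ differs from $\langle\sigma_z\rangle$ by $O(\epsilon)$. Up to $O(r)$ it satisfies

$$\dot P=-\Gamma(P-p_{\rm eq}).\tag{3.14}$$

**Symmetric case.** For $\Delta=0$, parity is an exact symmetry of the generator. The components $(y,z)$ therefore obey closed homogeneous equations, and the coherent part is a precession about the $x$ axis.

The precession frequency is $wj+O(\epsilon\omega^{-2})$. Indeed, the only larger candidate is the frequency shift of order $j_0^2$, and it vanishes because $\cos\kappa\phi$ and $\sin\kappa\phi$ are uncorrelated. We absorb the correction into $j$, so that the frequency is exactly $wj$. This alters the rates by $O(\epsilon^2\omega^{-2})$.

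Write $V_+=V_x-iV_y$ and $S_{\alpha\beta}=\int_{-\infty}^\infty dt\,\langle\delta V_\alpha(t)\delta V_\beta(0)\rangle$. The $z$ and $y$ components are damped at the rates $2(S_{xx}+S_{yy})$ and $2(S_{xx}+S_{zz})$, and they are coupled by $2\,{\rm Re}\,S_{yz}$.

The last term vanishes. Each contraction of $V_y$ with $V_z$ involves an odd number of factors $\dot\phi$. Each factor supplies $i\nu$, so $S_{yz}$ is imaginary. Furthermore $2S_{xx}=\Gamma_{\rm even}$, and the part of $V_z$ linear in $\dot\phi$ has no spectral weight at zero frequency. Up to $O(r)$, the $z$ and $y$ components thus satisfy

$$\dot P=-wj\,Y-\Gamma P,\qquad\dot Y=wj\,P-\Gamma'Y,\tag{3.15}$$

$$\Gamma'=\Gamma_{\rm even}+24\pi\zeta^2\int\prod_{i=1}^3d\nu_i\,\nu_i^2\mu(\nu_i)\;\delta(\nu_1+\nu_2+\nu_3).$$

Equations (3.14) and (3.15) are our generalized Bloch equations. In both, $j=\Delta_0J_0(A)+O(\omega^{-2})$ is a continuous function of $A$.

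## IV. Weak-coupling regime

As a check, we keep only the first order in $U$. Then $k=1$ and $Q=\Delta^2$, so that

$$\Gamma\simeq\pi U\Delta\coth(\beta\Delta/2)\,e^{-|\Delta|/\omega_c}\,(j+\chi\Delta^2)^2.\tag{4.1}$$

For $|\Delta_0J_0|\gg\omega^{-2}$ and $|\Delta|\ll\omega_c$, this is the rate $1/\tau_1$ of Neu and Rau near the root, including the factor $J_0^2$. For $\Delta=0$, the oscillations in (3.15) decay at the rate $\Gamma/2=\pi UT\Delta_0^2J_0^2$, which is their $1/\tau_2$.

The right side of (4.1) is a perfect square and vanishes at a suitable amplitude. At the one-phonon level the new term $\chi$ merely shifts the localization point once more.

If instead we keep all orders in $U$ but only the second order in $\Delta_0$, we get $\Gamma=\frac\pi2\Delta_0^2J_0^2R_0(\Delta)$. This is the $n=0$ term of the period-averaged NIBA rate $\frac\pi2\Delta_0^2\sum_nJ_n^2R_0(\Delta+n\omega)$. All derivatives of $e^{G(t)}-1$ are integrable, so the terms with $n\ne0$ decrease faster than any power of $1/\omega$. Neither truncation produces a minimal rate of order $\omega^{-8}$.

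## V. Effect of dissipation on dynamical localization

We return to arbitrary coupling. By (3.13), the homogeneous parts of (3.14) and (3.15) contract the Euclidean norm at a rate of at least $c\epsilon^2$. The remainder (3.9) thus changes their solution by at most

$$C\int_{t_0}^t\!ds\,e^{-c\epsilon^2(t-s)}\Bigl(\epsilon^2\delta+\frac{\hat\epsilon}{1+s-t_0}\Bigr)\le C\bigl(\delta+\hat\epsilon\ln\epsilon^{-1}\bigr)\le C\delta .$$

If $t\le\omega^9$, then $t_0=0$ and the auxiliary state starts in $|L\rangle$. If $t>\omega^9$, the initial value at $t_0$ is damped by $e^{-c\epsilon^2\omega^9}\le e^{-c\omega}$ and is irrelevant. This proves our first result.

**Result 1.** *There are $d$, $\omega_0$ and $C$ such that, for $|A-A_0|\le d$ and $\omega\ge\omega_0$, the exact population of the model (2.1) satisfies*

$$\sup_{t\ge0}|p_z(t)-P(t)|\le C\bigl(\epsilon\ln\epsilon^{-1}+\omega^{-1}\bigr).\tag{5.1}$$

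*Here $P$ solves (3.14) if $\Delta\ne0$ and (3.15) if $\Delta=0$, with $P(0)=1$ and $Y(0)=0$.*

The law $\Gamma\propto J_0^2$ is now replaced by

$$\Gamma=\frac\pi2R_0\Bigl(j+\chi\frac{R_1}{R_0}\Bigr)^2+\frac\pi2\chi^2\Bigl(R_2-\frac{R_1^2}{R_0}\Bigr).\tag{5.2}$$

The origin of the second term is visible in (3.10). A transition that exchanges the phonons $\nu_1,\dots,\nu_k$ has an amplitude proportional to $j+\chi\sum_i\nu_i^2$. Energy conservation fixes $\sum_i\nu_i$ but not $\sum_i\nu_i^2$. Tuning the field can cancel the mean of this amplitude, but not its variance.

Define the lifetime $\tau(A)$ as the first time at which $p_z-p_{\rm eq}$ has fallen to $1/e$ of its initial value. We exclude the case $T=0$, $\Delta<0$, in which the particle already starts in equilibrium. Put

$$\Gamma_*=\frac\pi2\chi^2\mathcal V=\frac{\pi\mathcal B^2\Delta_0^6}{32\,\omega^8}\,\mathcal V,\qquad\mathcal V=\begin{cases}R_2-R_1^2/R_0,&\Delta\ne0,\\R_2,&\Delta=0.\end{cases}\tag{5.3}$$

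The positive definiteness of (3.11) shows that $\mathcal V>0$.

We first bound $\tau$ from above. In the biased case (5.1) gives $\tau=[1+O(\delta)]/\Gamma$. In the symmetric case, elimination of $Y$ gives

$$\dot P=-\Gamma P-w^2j^2\int_0^t\!ds\,e^{-\Gamma'(t-s)}P(s).$$

Hence $P\le e^{-\Gamma t}$ until $P$ first vanishes. In both cases, therefore,

$$\tau\le(1+C\delta)/\Gamma.\tag{5.4}$$

By (3.13), amplitudes with $\epsilon>C_1\omega^{-4}$ have $\tau<1/(2\Gamma_*)$ if the constant $C_1$ is large enough. For the remaining amplitudes $\delta=O(1/\omega)$, and there are three possibilities.

- If $\Delta\ne0$, then $\Gamma\ge\Gamma_*$ by (5.2).
- If $\Delta=0$ and $|j|\le\omega^{-5}$, then $\Gamma=\Gamma_*[1+O(1/\omega)]$.
- If $\Delta=0$ and $|j|>\omega^{-5}$, then $P(t)=\cos(wjt)+O(\omega^{-8}t)$. Coherent tunneling then gives $\tau=O(\omega^5)$.

Thus $\tau\le[1+O(1/\omega)]/\Gamma_*$ throughout the window.

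This bound is attained. Since $j$ is continuous and $J_0'(A_0)\ne0$, there is an amplitude $A_*=A_0+O(\omega^{-2})$ at which $j=-\chi R_1/R_0$ in the biased case, or $j=0$ in the symmetric case. At this amplitude $P$ is a single exponential with rate $\Gamma_*$. We have proved our main result.

**Result 2.** *For any fixed coupling $U>0$, the lifetime obeys*

$$\sup_{|A-A_0|\le d}\tau(A)=\frac{1+O(1/\omega)}{\Gamma_*},$$

*which is Eq. (1.1). At the amplitude $A_*$,*

$$p_z(t)=p_{\rm eq}+(1-p_{\rm eq})e^{-\Gamma_*t}+O(1/\omega)\quad\text{uniformly in }t\ge0.$$

The coefficient $\mathcal V$ has simple forms in two limits.

For $\Delta=0$ and $T\to0$, the one-phonon term of $R_2$ is zero, and the term with $k\ge2$ scales as $T^{2k+3}$. The two-phonon term dominates. With $n$ the Bose function, it gives

$$\mathcal V\simeq32w^2U^2\int_0^\infty\!d\nu\,\nu^6n(n+1)=\frac{512\pi^6}{21}w^2U^2T^7,$$

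and hence

$$\Gamma_*\simeq\frac{16\pi^7}{21}\,\mathcal B^2w^2U^2\,\frac{\Delta_0^6T^7}{\omega^8}.\tag{5.5}$$

The power $T^7$ is the familiar signature of Raman scattering [14].

For $T=0$, $\Delta>0$ and $U\Delta^2\ll1$, the mean of $Q$ is $\Delta^2$ to leading order. Its variance comes from the emission of two phonons, for which $Q-\Delta^2=-2\nu(\Delta-\nu)$. Therefore

$$\mathcal V\simeq8w^2U^2e^{-\Delta/\omega_c}\int_0^\Delta\!d\nu\,\nu^3(\Delta-\nu)^3,$$

and

$$\Gamma_*\simeq\frac\pi{560}\,\mathcal B^2w^2U^2e^{-\Delta/\omega_c}\,\frac{\Delta_0^6\Delta^7}{\omega^8}.\tag{5.6}$$

A particle held in the upper well thus escapes even at zero temperature and optimal tuning.

## VI. Summary and final remarks

We have derived Bloch equations that remain valid at the localization transition of a driven TLS in a super-Ohmic bath. Compared with those of Ref. [3], they require neither the Born approximation nor high temperature, and they carry an error bound that is uniform in time. The relaxation rate is a shifted square plus a positive floor. The floor limits the lifetime of dynamical localization to the value (1.1).

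The results are asymptotic in $\omega$ at fixed values of the other parameters. At moderate frequencies the photon sidebands may exceed $\Gamma_*$. The amplitude is restricted to a fixed neighborhood of the first root; the same proof applies at any other root where the sum $\mathcal B$ is nonzero. Our constants are not uniform as $\Delta\to0$, and the point $\Delta=T=0$, where $\mathcal V$ vanishes, is not covered.

We close with comments on two related lines of work. Hausinger and Grifoni [8] combined van Vleck perturbation theory in $\Delta_0$ with a Floquet–Bloch–Redfield equation and obtained closed expressions for the rates. They transform the TLS alone and then treat the bath in second order. By Sec. IV, the floor $\Gamma_*$ is absent at that order in the coupling. Stockburger and Mak [15] showed that a static bias makes localization robust against detuning of the amplitude, and found numerically a slow residual decay in an Ohmic bath. For the super-Ohmic bath, Eqs. (3.14) and (5.2) give the corresponding decay rate and its minimum.

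On the rigorous side, Bach and coworkers [16] proved that periodic forcing suppresses decoherence at weak coupling, over times that grow with the frequency. Könenberg, Merkli and Song [17] treated the undriven spin-boson model at arbitrary coupling and small tunneling amplitude. In our problem $\Delta_0$ is not small, and the driving itself supplies the small parameter. To our knowledge, neither the $\omega^8$ law nor its coefficient has been obtained before.
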